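\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Act}{\mathit{Act}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\nil}{\mathtt{0}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\Lset}{\mathcal L}
\newcommand{\muL}[1]{\mu\mathcal L_{\mathsf{#1}}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\G}{\mathsf G\,}
\newcommand{\F}{\mathsf F\,}
\newcommand{\tg}[1]{\mathtt{#1}}
\newcommand{\nm}[1]{\mathit{#1}}
\newcommand{\Turn}{\nm{Turn}}
\newcommand{\sk}{\nm{sk}}
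\newcommand{\tle}{\trianglelefteq}
\newcommand{\blank}{\square}

\title{Primality is undecidable for simulation logics with fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over finite, loop-free processes, the characteristic formulae of the logics in van Glabbeek's spectrum are known to be the consistent and prime ones. This paper shows that, for the simulation-based semantics, no effective analogue of that result exists once formulae may contain least and greatest fixed points. Primality is $\Pi^0_1$-complete, already for existential CTL. The same holds for the fixed-point logics of complete, ready, trace and $n$-nested simulation and of modal refinement. Hence no recursively enumerable family of generalized processes or normal forms represents exactly the prime formulae. In contrast, whether a formula of the existential $\mu$-calculus is characteristic modulo simulation can be decided by model checking one process with linearly many states. This takes polynomial time for the fragment in which primality is shown undecidable.
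\end{abstract}

\noindent\emph{Keywords:} process semantics, characteristic formulae, prime formulae, $\mu$-calculus, undecidability

\section{Introduction}

A reactive system can be verified against a formula, by model checking, or against another system, by establishing a behavioural preorder. A \emph{characteristic formula} for a process $p$ holds in precisely the processes above $p$, and so turns the second task into the first~\cite{GS86,SI94}. The opposite direction raises a basic question: which logical specifications can be replaced by a single process?

For modal refinement, Boudol and Larsen~\cite{BL92} proved that these are the specifications that are consistent and \emph{prime}, meaning that they entail a disjunction only if they entail one of its disjuncts. Aceto, Della Monica, F\'abregas and Ing\'olfsd\'ottir~\cite{ADFI19} named this phenomenon \emph{characterization by primality}, and established it throughout van Glabbeek's spectrum~\cite{vG01} for finite, loop-free processes. Their theorem is the basis of the decision procedures of Aceto, Achilleos, Chalki and Ing\'olfsd\'ottir~\cite{AACI25a,AACI25b,AACI25c}, who recognize characteristic formulae by testing consistency and primality. In that work, primality is shown to be in $\mathsf P$ for simulation, $\mathsf{coNP}$-complete for $2$-nested simulation and $\mathsf{PSPACE}$-complete for $n$-nested simulation with $n\ge3$.

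The formulae in those results inspect boundedly many steps, whereas most specifications of interest need fixed points. For bisimilarity, fixed points do no harm: the consistent and prime formulae of the $\mu$-calculus are still the characteristic ones, and recognizing them is $\mathsf{EXP}$-complete~\cite{AAFI20}. For simulation, Lutz, Piro and Wolter~\cite{LPW10} related greatest fixed points to the existence of finite minimal models. As far as we know, primality in simulation logics with both kinds of fixed point has not been studied.

A small example shows that prime formulae need not be characteristic in such logics (Example~\ref{ex:fg}). One would expect a repair, in which processes are enriched with fairness or acceptance conditions until they represent every prime formula. At the least one would expect a normal form for prime formulae, since many semantic properties of modal and $\mu$-calculus formulae are decidable and have syntactic characterizations~\cite{BCY26,FV18}. The main result of this paper is that neither exists.

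After fixing the setting in Section~\ref{sec:prelim}, we prove the following.
\begin{itemize}
\item Primality is $\Pi^0_1$-complete for the existential $\mu$-calculus, and already for a CTL-like fragment with two actions (Theorem~\ref{thm:main}). So the prime formulae have no effective representation, and preservation under synchronous products is undecidable (Corollary~\ref{cor:norep}).
\item Being characteristic modulo simulation remains easy. Each consistent and prime formula determines a \emph{skeleton} with linearly many states, and is characteristic iff its skeleton satisfies it (Theorem~\ref{thm:skeleton}). This extends the polynomial-time result of~\cite{AACI25a} to every bounded alternation depth.
\item Undecidability carries over to complete, ready, trace and $n$-nested simulation, to modal refinement, and to existential CTL over Kripke structures (Theorem~\ref{thm:spectrum}). Dually, one cannot decide whether a specification in universal CTL is the conjunction of two strictly weaker ones. For five classic linear time semantics, primality is decidable (Proposition~\ref{prop:linear}).
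\end{itemize}

The undecidability proof has two steps. The first uses the idea behind the undecidability of games with incomplete information~\cite{PR79} and of distributed synthesis~\cite{PR90}: two parties that cannot observe each other are made to present the same computation. This yields formulae $A$, $B$ and $W$ for which it is undecidable whether every product of a model of $A$ with a model of $B$ satisfies $W$. Primality, however, involves one formula, which has to describe both the factors and their product. The second step, which is the main new idea, builds such a formula by making the factors take turns.

\section{Processes and logics with fixed points}\label{sec:prelim}

A \emph{process} is a state of a labelled transition system over a finite set $\Act$ of actions. It is \emph{finite-state} if finitely many states are reachable from it. We describe processes by equations using $\nil$, prefixing and $+$. We write $p\lesssim q$ if $q$ simulates $p$. The \emph{product} $p\times q$ has a transition $p\times q\step{c}p'\times q'$ iff $p\step{c}p'$ and $q\step{c}q'$. It is a greatest lower bound: $r\lesssim p\times q$ iff $r\lesssim p$ and $r\lesssim q$.

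We use the modal $\mu$-calculus~\cite{Koz83} with its standard semantics. Formulae are closed and, without loss of expressiveness, guarded. The logic for simulation is the existential fragment $\muL{S}$:
\[
\phi::=\true\mid\false\mid\phi\wedge\phi\mid\phi\vee\phi\mid\ex{c}\phi\mid X\mid\mu X.\phi\mid\nu X.\phi\qquad(c\in\Act).
\]
A formula is \emph{consistent} if it has a model, and $\phi\models\psi$ denotes entailment. A logic is \emph{preserved} by a preorder if the set of models of each of its formulae is upwards closed. We rely on three standard facts.
\begin{itemize}
\item Entailment in the $\mu$-calculus is decidable, and every consistent formula has a finite-state model~\cite{SE89}.
\item $\muL{S}$ is preserved by $\lesssim$~\cite{LGSBB95}.
\item For finite-state $p$ there is $\bar\chi(p)\in\muL{S}$ such that $q\models\bar\chi(p)$ iff $q\not\lesssim p$. It is the least solution of the equations $\bar\chi(p)=\bigvee_{c}\ex{c}\bigwedge_{p\step{c}p'}\bar\chi(p')$; compare~\cite{ADFI19,AILS12}.
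\end{itemize}

\subsection{Characteristic and prime formulae}

\begin{definition}[Characteristic, directed and prime formulae]
Fix a preorder on processes; by default it is $\lesssim$. A formula $\phi$ is \emph{characteristic for $p$} if its models are exactly the processes above $p$. It is \emph{directed} if any two of its models have a common lower bound that is a model. It is \emph{prime in} a logic $\Lset$ if, for all $\psi_1,\psi_2\in\Lset$, $\phi\models\psi_1\vee\psi_2$ implies $\phi\models\psi_1$ or $\phi\models\psi_2$.
\end{definition}

For fragments of the $\mu$-calculus, primality is the same over all processes as over the finite-state ones. Arguments like the following, based on lower bounds and products, appear in~\cite{AACI25c,LSW12}.

\begin{lemma}\label{lem:prime}
\begin{enumerate}
\item[(i)] A directed formula, and so a characteristic one, is prime in every logic preserved by the preorder.
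\item[(ii)] If $\phi\in\muL{S}$ has finite-state models $p,q$ with $p\times q\not\models\phi$, then $\phi$ entails $\bar\chi(p)\vee\bar\chi(q)$ but neither disjunct.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $p_1,p_2$ be models of $\phi$ with $p_i\not\models\psi_i$. A model of $\phi$ below both satisfies neither $\psi_1$ nor $\psi_2$.

(ii) A model of $\phi$ satisfying neither disjunct would be below $p\times q$, making $p\times q$ a model. The disjuncts fail in $p$ and in $q$, respectively.
\end{proof}

\subsection{A temporal fragment}

Let $\Act=\{a,b\}$, and abbreviate
\[
\phi\U\psi=\mu X.\,\psi\vee(\phi\wedge\ex{a}X),\qquad \G\phi=\nu X.\,\phi\wedge\ex{a}X,\qquad \F\phi=\true\U\phi.
\]
These are the existential operators of CTL along $a$-transitions. Let $\E\subseteq\muL{S}$ consist of the formulae built from $\true$ and $\false$ by $\wedge$, $\vee$, $\ex a$, $\ex b$, $\U$ and $\mathsf G$. Its formulae are alternation-free.

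\begin{example}\label{ex:fg}
The formula $\F\G\ex{b}\true$ asks for an infinite $a$-path on which $b$ is eventually always enabled. Pairing two such paths gives another, so the formula is directed and hence prime. It is not characteristic. Indeed, every model has a trace $a^nb$ for some $n$, and the model $a^{n+1}.r$, where $r=a.r+b.\nil$, lacks that trace.
\end{example}

Call a process \emph{simple} if it is finite-state and every transition on a cycle is an $a$-labelled self-loop.

\begin{lemma}\label{lem:simple}
If $p$ is simple, then $\bar\chi(p)$ is equivalent to a formula of $\E$.
\end{lemma}
\begin{proof}
We use induction on the number of states reachable from $p$. By the inductive hypothesis, we may take
\[
\xi_b=\ex{b}\bigwedge_{p\step{b}p'}\bar\chi(p')\qquad\text{and}\qquad \xi_a=\bigwedge_{p\step{a}p',\ p'\ne p}\bar\chi(p')
\]
to be in $\E$. If $p$ has no self-loop, then $\bar\chi(p)$ is $\xi_b\vee\ex{a}\xi_a$. Otherwise it is $\mu X.\,\xi_b\vee\ex{a}(\xi_a\wedge X)$, which is equivalent to $\xi_b\vee\ex{a}\bigl(\xi_a\U(\xi_a\wedge\xi_b)\bigr)$.
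\end{proof}

\section{Undecidability of primality for simulation}\label{sec:undec}

In this section $\Act=\{a,b\}$. We write
\[
\phi\cdot\psi\models\xi
\]
to mean that $p\times q\models\xi$ whenever $p\models\phi$ and $q\models\psi$. This is symmetric in $\phi$ and $\psi$, and implies $\ex{w}\phi\cdot\ex{w}\psi\models\ex{w}\xi$ for every word $w$.

We shall need finitely many \emph{tags}, which are distinct words of the form $ba^ib$. For a tag $t$, the modality $\ex t$ and the prefix $t.p$ are the compound ones. Used as a formula, $t$ stands for $\ex{t}\true$. No tag starts with $a$ or is a prefix of another. Hence a sum of $a$-prefixes and tag prefixes has exactly the $a$-successors and $t$-successors that it displays.

\subsection{Testing a product of two processes}

\begin{proposition}\label{prop:tests}
From a Turing machine $\M$ one can compute $A,B,W,T\in\E$ such that:
\begin{enumerate}
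\item[(i)] $T\cdot C\models C$ for each $C\in\{A,B,W,T\}$, and some simple process $p_T$ satisfies $T$, $A$ and $B$;
\item[(ii)] if $\M$ does not halt on the empty tape, then $A\cdot B\models W$;
\item[(iii)] if $\M$ halts, there are simple $p_A\models A$ and $p_B\models B$ with $p_A\times p_B\not\models W$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $\M$ is deterministic, stays on the cells $1,2,\dots$, and erases its tape before halting. Let $\Gamma$ consist of the tape symbols, including the blank $\blank$, and the pairs of a state and a tape symbol. Let $\gamma_0\in\Gamma$ pair the initial state with $\blank$. Let $g:\Gamma^3\to\Gamma$ be the usual local update rule, with a halted head rewritten to $\blank$.

An \emph{array} is a map $f:\mathbb N^2\to\Gamma$. It is \emph{finite} if all but finitely many of its values are $\blank$. Exactly one array $f_\M$ satisfies
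\begin{align}
&f(j,0)=\blank &&(j\ge0),\label{eq:a}\\
&f(0,1)=\gamma_0\ \text{ and }\ f(0,i)=\blank &&(i\ge2),\label{eq:b}\\
&f(j+1,i+1)=g\bigl(f(j,i),f(j,i+1),f(j,i+2)\bigr)&&(i,j\ge0),\label{eq:c}
\end{align}
and $f_\M$ is finite iff $\M$ halts.

\smallskip\noindent\emph{The formulae $A$ and $B$.}
For each $\sigma\in\{1,2\}$ and $x\in\Gamma\cup\{*\}$ take a tag $(\sigma,x)$, and call these tags \emph{labels}. Put
\begin{align*}
\nm{own}_\sigma(x)&=(\sigma,x)\wedge\textstyle\bigwedge_{y\in\Gamma\cup\{*\}}(3-\sigma,y),\\
\nm{Row}_\sigma&=\bigl(\textstyle\bigvee_{x\in\Gamma}\nm{own}_\sigma(x)\bigr)\U\G\nm{own}_\sigma(\blank),\\
\nm{Comb}_\sigma&=\bigl(\nm{own}_\sigma(*)\wedge\ex{a}\nm{Row}_\sigma\bigr)\U\G\bigl(\nm{own}_\sigma(*)\wedge\ex{a}\G\nm{own}_\sigma(\blank)\bigr),
\end{align*}
and let $A=\nm{Comb}_1$ and $B=\nm{Comb}_2$.

For an array $f$, the process $\nm{comb}_\sigma(f)$ has states $u_j$ and $v_{j,i}$, initial state $u_0$, and transitions
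\[
u_j\step{a}u_{j+1},\qquad u_j\step{a}v_{j,0},\qquad v_{j,i}\step{a}v_{j,i+1}.
\]
The \emph{symbol} of $u_j$ is $*$ and that of $v_{j,i}$ is $f(j,i)$. A state with symbol $x$ has, in addition, a summand $t.\nil$ for each label $t$ occurring in $\nm{own}_\sigma(x)$.

If $f$ is finite, then $\nm{comb}_\sigma(f)$ satisfies $\nm{Comb}_\sigma$. It is also bisimilar to a simple process, obtained by folding the blank tail of each row, and the tail of $u_0u_1\dots$ that has only blank rows, into self-loops. Conversely, every model of $\nm{Comb}_\sigma$ simulates $\nm{comb}_\sigma(f)$ for some finite $f$: read $f$ off the paths that witness the formula.

\smallskip\noindent\emph{The formula $W$.}
For $Y,Z\subseteq\Gamma\cup\{*\}$ write $\sigma{:}Y=\bigvee_{x\in Y}(\sigma,x)$ and $[Y,Z]=1{:}Y\wedge2{:}Z$, omitting braces around singletons. For $x\in\Gamma$ let $\bar x=\Gamma\setminus\{x\}$. With $x,y,y_0,y_1,y_2$ ranging over $\Gamma$, put
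\begin{align*}
\nm{Err}&=\textstyle\bigvee_{x\ne g(y_0,y_1,y_2)}\bigl(2{:}y_0\wedge\ex{a}([\Gamma,y_1]\wedge\ex{a}[x,y_2])\bigr),\\
W_1&=\F\bigl(1{:}{*}\wedge\ex{a}\,1{:}\bar\blank\bigr),\\
W_2&=\ex{a}\bigl(1{:}\Gamma\wedge\ex{a}(1{:}\bar\gamma_0\vee\ex{a}\F1{:}\bar\blank)\bigr),\\
W_3&=\F\bigl([*,*]\wedge\ex{a}([\Gamma,\Gamma]\wedge\F\textstyle\bigvee_{x\ne y}[x,y])\bigr),\\
W_4&=\F\bigl([*,*]\wedge\ex{a}\bigl([*,\Gamma]\wedge(\nm{Err}\vee\ex{a}([\Gamma,\Gamma]\wedge\F\nm{Err}))\bigr)\bigr),
\end{align*}
and let $W=W_1\vee W_2\vee W_3\vee W_4$.

Consider $\nm{comb}_1(f_1)\times\nm{comb}_2(f_2)$. A pair of its states $u_j$ or $v_{j,i}$ satisfies $(\sigma,x)$ iff its $\sigma$-th component has symbol $x$. So $W_1$ holds iff $f_1$ violates~\eqref{eq:a}, and $W_2$ holds iff $f_1$ violates~\eqref{eq:b}. The formula $W_3$ inspects the paths
\[
(u_j,u_j),\ (v_{j,0},v_{j,0}),\ (v_{j,1},v_{j,1}),\ \dots
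\]
and holds iff $f_1\ne f_2$. The formula $W_4$ inspects the paths
\[
(u_j,u_j),\ (u_{j+1},v_{j,0}),\ (v_{j+1,0},v_{j,1}),\ (v_{j+1,1},v_{j,2}),\ \dots
\]
and holds iff $f_1(j+1,i+1)\ne g(f_2(j,i),f_2(j,i+1),f_2(j,i+2))$ for some $i,j$. Therefore the product fails $W$ iff $f_1=f_2=f_\M$.

If $\M$ halts, simple versions of $\nm{comb}_1(f_\M)$ and $\nm{comb}_2(f_\M)$ prove (iii). Suppose it does not, and let $p\models A$ and $q\models B$. Then $p\times q$ simulates $\nm{comb}_1(f_1)\times\nm{comb}_2(f_2)$ for some finite $f_1,f_2$. As $f_1\ne f_\M$, both products satisfy $W$. This proves (ii).

\smallskip\noindent\emph{The formula $T$.}
Let $T=\G\bigwedge_t t$ and $p_T=a.p_T+\sum_t t.\nil$, where $t$ ranges over the labels. Then $p_T$ satisfies $T$, $A$ and $B$. Every model of $T$ starts an infinite $a$-path of models of $T$, each having all labels. By structural induction, $T\cdot C\models C$ for every $C$ built from labels and Boolean constants by $\wedge$, $\vee$, $\ex a$, $\U$ and $\mathsf G$. This proves (i).
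\end{proof}

\subsection{From tests to primality}

One cannot simply take $W$ as the formula whose primality is in question. If $W$ were closed under products, then $A\cdot B\models W$ would amount to the decidable entailments $A\models W$ and $B\models W$. We need a formula that makes one model of $A$ meet one model of $B$, but never forces two models of $A$, of $B$ or of $W$ to meet. We build it from the pattern
\[
\Turn(P,Q,R)=\G\bigl(P\wedge(Q\U\G R)\bigr).
\]
A model of this formula may idle in $P$-states for as long as desired, then move through finitely many $Q$-states, and then rest in $R$-states. In a product, one component can idle while the other moves. The argument resembles the proof that two dense open sets have a dense intersection.

Note that $p\models Q\U\G R$ iff some infinite $a$-path from $p$ satisfies $Q$ on a finite, possibly empty, prefix and $R$ from then on.

\begin{lemma}[Taking turns]\label{lem:turn}
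\begin{enumerate}
\item[(i)] If $P\cdot Q'\models Q'$, $Q\cdot R'\models Q'$ and $R\cdot R'\models R'$, then
\[
\Turn(P,Q,R)\cdot(Q'\U\G R')\models Q'\U\G R'.
\]
\item[(ii)] If $P\cdot P\models P$, $P\cdot Q\models Q$, $Q\cdot R\models Q$ and $R\cdot R\models R$, then the product of any two models of $\Turn(P,Q,R)$ is a model.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $x_0x_1\dots$ be an $a$-path of models of $P\wedge(Q\U\G R)$. Let $y_0y_1\dots$ be an $a$-path that satisfies $Q'$ before position $m$ and $R'$ from then on. Choose an $a$-path $x'_0x'_1\dots$ with $x'_0=x_m$ that satisfies $Q$ before position $\ell$ and $R$ from then on. Consider the $a$-path
\[
x_0\times y_0,\ \dots,\ x_{m-1}\times y_{m-1},\ x'_0\times y_m,\ x'_1\times y_{m+1},\ \dots
\]
Its first $m$ states satisfy $Q'$ by the first hypothesis, and the next $\ell$ satisfy $Q'$ by the second. The remaining ones satisfy $R'$ by the third.

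(ii) Let $x_0x_1\dots$ and $y_0y_1\dots$ be $a$-paths of models of $P\wedge(Q\U\G R)$. Each $x_i$ satisfies $\Turn(P,Q,R)$. So each $x_i\times y_i$ satisfies $P$ and, by (i), also $Q\U\G R$.
\end{proof}

Let $A,B,W,T$ be given by Proposition~\ref{prop:tests}, and take six new tags $\tg t,\tg s,\tg h,\tg k,\tg l,\tg r$. We use the pattern at two levels. At the inner level, put
\begin{align*}
\nm{Done}&=\G(\ex{\tg t}T\wedge\tg h),\\
\nm{Goal}&=\ex{\tg t}W\U\G(\ex{\tg t}A\wedge\tg h),\\
\nm{Help}&=\Turn(\ex{\tg t}T,\ \ex{\tg t}B,\ \ex{\tg t}T\wedge\tg h).
\end{align*}
At the outer level, put
\begin{align*}
\nm{Idle}&=\tg l\wedge\tg r\wedge\ex{\tg s}\nm{Done},\\
\nm{Move}&=(\tg l\vee\tg r)\wedge\ex{\tg s}\nm{Goal},\\
\nm{Rest}&=\tg l\wedge\tg r\wedge\tg k\wedge\ex{\tg s}\nm{Help},\\
\Phi_\M&=\Turn(\nm{Idle},\nm{Move},\nm{Rest}).
\end{align*}
The choice between $\tg l$ and $\tg r$ lets two models refuse to move simultaneously. One of them then has to move while the other rests. At that moment $\nm{Goal}$ meets $\nm{Help}$, and so $A$ meets $B$.

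\begin{lemma}\label{lem:pos}
If $A\cdot B\models W$, then the product of any two models of $\Phi_\M$ is a model.
\end{lemma}
\begin{proof}
We use Proposition~\ref{prop:tests}(i) throughout. Pairing the witnessing paths step by step gives
\[
\nm{Done}\cdot\nm{Done}\models\nm{Done}\qquad\text{and}\qquad\nm{Done}\cdot\nm{Goal}\models\nm{Goal}.
\]
Lemma~\ref{lem:turn}(ii) gives $\nm{Help}\cdot\nm{Help}\models\nm{Help}$. Next, apply Lemma~\ref{lem:turn}(i) to $\nm{Help}$ with $Q'=\ex{\tg t}W$ and $R'=\ex{\tg t}A\wedge\tg h$. Its three hypotheses follow from $T\cdot W\models W$, $B\cdot A\models W$ and $T\cdot A\models A$, respectively. Hence $\nm{Help}\cdot\nm{Goal}\models\nm{Goal}$.

These four facts yield
\[
\nm{Idle}\cdot\nm{Idle}\models\nm{Idle},\quad \nm{Idle}\cdot\nm{Move}\models\nm{Move},\quad \nm{Move}\cdot\nm{Rest}\models\nm{Move},\quad \nm{Rest}\cdot\nm{Rest}\models\nm{Rest}.
\]
Lemma~\ref{lem:turn}(ii) now applies to $\Phi_\M$.
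\end{proof}

For the converse, let $p_A$ and $p_B$ be simple models of $A$ and $B$, and define the following simple processes, where $t\in\{\tg l,\tg r\}$:
\begin{align*}
\nm{done}&=a.\nm{done}+\tg t.p_T+\tg h.\nil, & e&=a.e+\tg l.\nil+\tg r.\nil+\tg k.\nil+\tg s.\nm{wait},\\
\nm{goal}&=a.\nm{goal}+\tg t.p_A+\tg h.\nil, & x_t&=a.e+t.\nil+\tg s.\nm{goal},\\
\nm{wait}&=a.\nm{wait}+a.\nm{pass}+\tg t.p_T, & z_t&=a.z_t+a.x_t+\tg l.\nil+\tg r.\nil+\tg s.\nm{done},\\
\nm{pass}&=a.\nm{done}+\tg t.p_B.
\end{align*}

\begin{lemma}\label{lem:neg}
Both $z_{\tg l}$ and $z_{\tg r}$ satisfy $\Phi_\M$. If $p_A\times p_B\not\models W$, then $z_{\tg l}\times z_{\tg r}\not\models\Phi_\M$.
\end{lemma}
\begin{proof}
Recall that $p_T$ satisfies $T$, $A$ and $B$. So $\nm{done}$ satisfies $\nm{Done}$ and $\nm{Goal}$, and $\nm{goal}$ satisfies $\nm{Goal}$. The self-loop at $\nm{wait}$ and the path $\nm{wait},\nm{pass},\nm{done},\nm{done},\dots$ show that $\nm{wait}\models\nm{Help}$. Thus $e\models\nm{Rest}$, $x_t\models\nm{Move}$ and $z_t\models\nm{Idle}\wedge\nm{Move}$. The self-loop at $z_t$ and the path $z_t,x_t,e,e,\dots$ show that $z_t\models\Phi_\M$.

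Now assume $p_A\times p_B\not\models W$. We first claim that $\nm{goal}\times\nm{wait}\not\models\nm{Goal}$. A witnessing path would reach a state satisfying $\tg h$, and so would visit $\nm{goal}\times\nm{pass}$. That state does not satisfy $\tg h$. Its only $\tg t$-successor is $p_A\times p_B$, so it does not satisfy $\ex{\tg t}W$ either. It therefore lies on no witnessing path, which proves the claim.

Suppose that some path witnesses $z_{\tg l}\times z_{\tg r}\models\nm{Move}\U\G\nm{Rest}$. The only state on it that can satisfy $\tg k$ is $e\times e$. Just before its first visit to that state, the path is at
\[
x_{\tg l}\times x_{\tg r},\qquad x_{\tg l}\times e\qquad\text{or}\qquad e\times x_{\tg r}.
\]
None of these satisfies $\nm{Rest}$. The first satisfies neither $\tg l$ nor $\tg r$. The only $\tg s$-successor of each of the other two is $\nm{goal}\times\nm{wait}$, up to the order of the factors. So none satisfies $\nm{Move}$, a contradiction.
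\end{proof}

We can now state the main result.

\begin{theorem}[Undecidability of primality]\label{thm:main}
The formula $\Phi_\M\in\E$ is computable from $\M$, consistent, and not characteristic for any process. Let $\Lset\supseteq\E$ be any logic preserved by simulation. Then
\[
\Phi_\M\text{ is prime in }\Lset\quad\text{iff}\quad\M\text{ does not halt on the empty tape.}
\]
In particular, primality is $\Pi^0_1$-complete both in $\E$ and in $\muL{S}$.
\end{theorem}
\begin{proof}
If $\M$ does not halt, then $\Phi_\M$ is directed by Proposition~\ref{prop:tests}(ii) and Lemma~\ref{lem:pos}, and so is prime in $\Lset$. If $\M$ halts, then Proposition~\ref{prop:tests}(iii) and Lemma~\ref{lem:neg} give two simple models whose product is not a model. By Lemmas~\ref{lem:prime}(ii) and~\ref{lem:simple}, $\Phi_\M$ entails a disjunction of two formulae of $\E$ and entails neither of them.

For the first sentence, take $p_A=p_B=p_T$ and put
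\[
z^0=z_{\tg l},\qquad z^{n+1}=a.z^n+\tg l.\nil+\tg r.\nil+\tg s.\nm{done}.
\]
Each $z^n$ satisfies $\Phi_\M$ and lacks the trace $a^n\tg k$. Every model of $\Phi_\M$ has such a trace for some $n$. So $\Phi_\M$ is consistent and has no least model.

Finally, non-primality in $\E$ or $\muL{S}$ is recursively enumerable, because one can enumerate the pairs $\psi_1,\psi_2$ and decide the three entailments.
\end{proof}

Two actions are necessary. Over one action, simulation is a total preorder, so every formula is directed.

\begin{corollary}\label{cor:norep}
\begin{enumerate}
\item[(i)] There is no recursively enumerable set $S$ of $\mu$-calculus formulae such that a formula of $\E$ is consistent and prime iff it is equivalent to a member of $S$.
\item[(ii)] It is undecidable whether the models, or the finite-state models, of a formula of $\E$ are closed under products.
\end{enumerate}
\end{corollary}
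\begin{proof}
(i) Equivalence is decidable, so such a set would make non-halting recursively enumerable.

(ii) By Proposition~\ref{prop:tests} and Lemmas~\ref{lem:pos} and~\ref{lem:neg}, $\Phi_\M$ has either closure property iff $\M$ does not halt.
\end{proof}

Part (i) applies to any recursively enumerable class of finitely presented specifications whose meaning can be translated effectively into the $\mu$-calculus. Whatever fairness or acceptance conditions such a class allows, it either misses a prime formula or includes a specification that is not consistent and prime.

\section{Recognizing the characteristic formulae}\label{sec:skeleton}

Since primality can no longer be tested, characteristic formulae have to be recognized in another way. We replace primality by a weaker condition that is easy to compute. In this section $\Act$ is any finite set, and ``prime'' means prime in $\muL{S}$.

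Fix a consistent $\phi\in\muL{S}$. Its closure is the least set that contains $\phi$ and is closed under taking the arguments of $\wedge$, $\vee$ and $\ex c$ and under unfolding fixed points. It has at most $|\phi|$ members~\cite{Koz83}. Let $C$ be the set of its consistent members, and $D\subseteq C$ the set of those of the form $\ex{c}\alpha$.

By guardedness, unfolding expresses each $\psi\in C$ as a monotone Boolean circuit, of polynomial size, whose inputs are the modal formulae in the closure. A set $o\subseteq D$ \emph{supports} $\psi$ if the circuit is true when exactly the inputs in $o$ are true. Writing $D(x)=\{\delta\in D\mid x\models\delta\}$, we have
\begin{equation}\label{eq:support}
x\models\psi\quad\text{iff}\quad D(x)\text{ supports }\psi.
\end{equation}
In particular, if $\{\ex{c_1}\alpha_1,\dots,\ex{c_m}\alpha_m\}$ supports $\psi$ and $y_j\models\alpha_j$ for all $j$, then $\sum_jc_j.y_j\models\psi$.

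\begin{definition}[Stable formula]\label{def:stable}
Let $\tle$ be the largest relation on $C$ with the following property. If $\psi\tle\psi'$, then some $o$ supports $\psi$ and is such that, for every $\ex{c}\alpha\in o$ and every $o'$ supporting $\psi'$, there is $\ex{c}\alpha'\in o'$ with $\alpha\tle\alpha'$. We call $o$ a \emph{witness} for $\psi\tle\psi'$, and call $\psi$ \emph{stable} if $\psi\tle\psi$.
\end{definition}

The composition of $\tle$ with itself has the defining property, so $\tle$ is transitive. For each stable $\psi$, fix a witness $o(\psi)$ for $\psi\tle\psi$. The \emph{skeletons} $\sk(\psi)$, for $\psi$ stable, are the states of the transition system in which
\[
\sk(\psi)\step{c}\sk(\alpha)\quad\text{iff}\quad\ex{c}\alpha\in o(\psi)\text{ and }\alpha\text{ is stable}.
\]

\begin{lemma}\label{lem:answer}
Let $\psi$ be stable and let $o_0$ be a witness for $\psi_0\tle\psi$. For each $\ex{c}\alpha_0\in o_0$ there is a transition $\sk(\psi)\step{c}\sk(\alpha)$ with $\alpha_0\tle\alpha$.
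\end{lemma}
\begin{proof}
As $o(\psi)$ supports $\psi$, it contains some $\ex{c}\alpha_1$ with $\alpha_0\tle\alpha_1$. As it witnesses $\psi\tle\psi$, we can continue with $\alpha_1\tle\alpha_2\tle\cdots$, where every $\ex{c}\alpha_i$ is in $o(\psi)$. Some $\alpha_i$ repeats, and it is stable by transitivity.
\end{proof}

\begin{lemma}\label{lem:stable}
If $\phi$ is prime, then it is stable.
\end{lemma}
\begin{proof}
For $\psi,\psi'\in C$, write $\psi\sqsubseteq\psi'$ if every finite set of finite-state models of $\psi'$ has a lower bound that satisfies $\psi$. By Lemma~\ref{lem:prime}(ii), finite products of finite-state models of $\phi$ are models, so $\phi\sqsubseteq\phi$. It suffices to show that $\sqsubseteq$ has the property in Definition~\ref{def:stable}.

Let $\psi\sqsubseteq\psi'$. Call $\ex{c}\alpha\in D$ \emph{bad} if some $o'=\{\ex{c_1}\alpha_1,\dots,\ex{c_m}\alpha_m\}$ supports $\psi'$ and has $\alpha\not\sqsubseteq\alpha_j$ whenever $c_j=c$. In that case choose non-empty finite sets $Y_j$ of finite-state models of $\alpha_j$ such that, whenever $c_j=c$, no model of $\alpha$ is a lower bound of $Y_j$. The finitely many processes $\sum_jc_j.y_j$ with $y_j\in Y_j$ satisfy $\psi'$. No model $x$ of $\ex{c}\alpha$ is below all of them: given $x\step{c}x'\models\alpha$, choose the $y_j$ so that $x'\not\lesssim y_j$ whenever $c_j=c$.

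Collect these processes for all bad formulae, and take a lower bound $x\models\psi$ of the collection. Then $D(x)$ supports $\psi$ and contains no bad formula, as required.
\end{proof}

\begin{lemma}\label{lem:glb}
Let $\phi$ be stable. Then $\sk(\phi)$ is below every model of $\phi$, and above every process that is below all finite-state models of $\phi$.
\end{lemma}
\begin{proof}
Consider the pairs $(\sk(\psi),x)$ such that $\psi\tle\psi'$ and $x\models\psi'$ for some $\psi'$. We show that they form a simulation. Let $o_1$ witness $\psi\tle\psi'$, and let $\sk(\psi)\step{c}\sk(\alpha)$. Since $o_1$ supports $\psi$ and $o(\psi)$ witnesses $\psi\tle\psi$, there is $\ex{c}\alpha_1\in o_1$ with $\alpha\tle\alpha_1$. Since $D(x)$ supports $\psi'$, there is $\ex{c}\alpha'\in D(x)$ with $\alpha_1\tle\alpha'$. So $x$ has a $c$-successor satisfying $\alpha'$, and $\alpha\tle\alpha'$.

Next consider the pairs $(y,\sk(\psi))$ such that, for some $\psi_0\tle\psi$, the process $y$ is below all finite-state models of $\psi_0$. Let $\{\ex{c_1}\alpha_1,\dots,\ex{c_m}\alpha_m\}$ witness $\psi_0\tle\psi$, and let $y\step{c}y'$. For some $j$ with $c_j=c$, the process $y'$ is below all finite-state models of $\alpha_j$. Otherwise a suitable sum $\sum_jc_j.y_j$ would be a finite-state model of $\psi_0$ that does not simulate $y$. Lemma~\ref{lem:answer} now supplies a matching transition, so these pairs also form a simulation.
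\end{proof}

\begin{theorem}[Characterization by skeletons]\label{thm:skeleton}
Let $\phi\in\muL{S}$ be consistent.
\begin{enumerate}
\item[(i)] $\phi$ is characteristic for some process iff it is stable and $\sk(\phi)\models\phi$. It is then characteristic for $\sk(\phi)$, which has at most $|\phi|$ states.
\item[(ii)] If $\phi$ is prime, then it is stable, and so it is characteristic iff $\sk(\phi)\models\phi$.
\item[(iii)] Being characteristic is decidable in quasi-polynomial time. It is decidable in polynomial time for formulae of bounded alternation depth, and in particular for $\E$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\phi$ is characteristic for $p$, then it is prime, hence stable, and $p\lesssim\sk(\phi)$ by Lemma~\ref{lem:glb}. So $\sk(\phi)\models\phi$. Conversely, if $\phi$ is stable and $\sk(\phi)\models\phi$, then $\sk(\phi)$ is a least model by Lemma~\ref{lem:glb}. Together with Lemma~\ref{lem:stable}, this proves (i) and (ii).

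For (iii), a formula of $\muL{S}$ is consistent iff it holds in $\Omega=\sum_{c\in\Act}c.\Omega$. So $C$ is found by model checking $\Omega$. We compute $\tle$ by refining $C\times C$ at most $|C|^2$ times. Given the current relation $\rho$ and a pair $(\psi,\psi')$, monotonicity of support shows that $\ex{c}\alpha$ may belong to a witness iff
\[
D\setminus\{\ex{c}\alpha'\mid\alpha\mathrel\rho\alpha'\}\quad\text{does not support }\psi'.
\]
The pair is kept iff the set of all such formulae supports $\psi$. This takes polynomial time and also yields witnesses. It remains to model check $\sk(\phi)$. The bounds follow from those for model checking~\cite{CJKLS17,EL86}.
\end{proof}

\begin{remark}
In~\cite{ADFI19}, $\phi$ is called characteristic for $p$ if its models are the processes that satisfy all formulae of the logic true in $p$. For $\muL{S}$ this singles out the same formulae. Our definition clearly implies that one. Conversely, such a $\phi$ is prime, and $p\not\models\bar\chi(q)$ for each finite-state model $q$ of $\phi$. So $p\lesssim\sk(\phi)$, and $\sk(\phi)\models\phi$.
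\end{remark}

By Theorems~\ref{thm:main} and~\ref{thm:skeleton}, the counterexamples to characterization by primality in $\E$ form a $\Pi^0_1$-complete set. Each of them needs both kinds of fixed point.

\begin{corollary}
A consistent and prime $\phi\in\muL{S}$ that does not contain both $\mu$ and $\nu$ is characteristic. Primality of formulae with only one kind of fixed point is therefore decidable in polynomial time.
\end{corollary}
\begin{proof}
Suppose that $\phi$ has no $\mu$. In the evaluation game on $\sk(\phi)$, the verifier ensures that each modal step leads to a position $(\sk(\psi),\psi_0)$ with $\psi_0\tle\psi$. She resolves disjunctions according to a witness for $\psi_0\tle\psi$, and answers modalities using Lemma~\ref{lem:answer}. She is never stuck and wins all infinite plays, so $\sk(\phi)\models\phi$.

Suppose that $\phi$ has no $\nu$. A winning strategy of the verifier is then a finitely branching tree without infinite paths. So every model of $\phi$ simulates a finite, loop-free model. Fix one such model $x_0$. Up to bisimilarity, finitely many models have depth at most that of $x_0$, and their product $m$ is a model by Lemma~\ref{lem:prime}(ii). For every finite, loop-free model $x$, the product $x_0\times x$ is one of those models. Hence $m\lesssim x$, and $m$ is a least model.
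\end{proof}

\section{Application to other semantics}\label{sec:spectrum}

We now transfer Theorem~\ref{thm:main} to other preorders. Consider a class of structures with a preorder $\lesssim'$ and a logic $\Lset'$ preserved by it. In the next definition, $p$ ranges over processes with actions $a$ and $b$.

\begin{definition}[Embedding]
An \emph{embedding} consists of a formula $\theta$, a map $p\mapsto p^*$ from processes to models of $\theta$, a map $x\mapsto x^\circ$ from models of $\theta$ to processes, and a computable map $\psi\mapsto\psi^*$ from $\E$ to $\Lset'$, such that:
\begin{enumerate}
\item[(E1)] $x\models\psi^*$ iff $x\models\theta$ and $x^\circ\models\psi$;
\item[(E2)] $(p^*)^\circ$ and $p$ simulate each other;
\item[(E3)] if $x\models\theta$ and $p\lesssim x^\circ$, then $p^*\lesssim'x$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:transfer}
Given an embedding, $\Phi_\M^*$ is prime in $\Lset'$ iff $\M$ does not halt.
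\end{proposition}
\begin{proof}
By (E1) and (E2), $p^*\models\psi^*$ iff $p\models\psi$. Suppose that $\M$ does not halt, and let $x$ and $y$ satisfy $\Phi_\M^*$. Then $p=x^\circ\times y^\circ$ satisfies $\Phi_\M$. So $p^*$ satisfies $\Phi_\M^*$, and it is below $x$ and $y$ by (E3). Thus $\Phi_\M^*$ is directed.

If $\M$ halts, then $\Phi_\M$ entails $\psi_1\vee\psi_2$ but neither disjunct, for some $\psi_1,\psi_2\in\E$. By (E1), $\Phi_\M^*\models\psi_1^*\vee\psi_2^*$. The images under $*$ of the two countermodels show that it entails neither disjunct.
\end{proof}

\subsection{The branching time spectrum, modal refinement and CTL}

Complete, ready and trace simulation are the largest simulations that relate only processes agreeing on deadlock, on initial actions and on traces, respectively~\cite{vG01}. Let $\lesssim_0$ be the universal relation. The $(n+1)$-nested simulation preorder $\lesssim_{n+1}$ is the largest simulation contained in the inverse of $\lesssim_n$~\cite{GV92}. These preorders decrease with $n$, and $\lesssim_2$ is contained in trace and ready simulation.

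The logics are those of~\cite{ADFI19,AACI25c} with fixed points added. Thus $\muL{CS}$ extends the grammar of $\muL{S}$ with $\mathbf 0=\bigwedge_c[c]\false$, and $\muL{RS}$ extends it with the formulae $[c]\false$. We put $\mu\Lset_1=\muL{S}$, and $\mu\Lset_{n+1}$ extends the grammar of $\muL{S}$ with the negations of closed formulae of $\mu\Lset_n$. Each logic is preserved by its preorder, because that preorder is a simulation preserving the added formulae.

Over modal transition systems, $\ex c$ refers to must transitions and $[c]$ to may transitions, and formulae without negation are preserved by refinement~\cite{BL92}. Over total Kripke structures, existential CTL is preserved by simulations that respect the labelling~\cite{GL94}.

\begin{theorem}[Undecidability for the simulation-based semantics]\label{thm:spectrum}
Primality is $\Pi^0_1$-complete in each of the following logics:
\begin{enumerate}
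\item[(i)] over the actions $a,b,d$: the logics $\muL{CS}$, $\muL{RS}$ and $\mu\Lset_n$ for $n\ge2$, and every recursive fragment of the $\mu$-calculus that contains $\muL{RS}$ and is preserved by trace simulation;
\item[(ii)] the negation-free $\mu$-calculus over modal transition systems with two actions;
\item[(iii)] existential CTL over total Kripke structures with two propositions.
\end{enumerate}
\end{theorem}
\begin{proof}
Entailment is decidable in each case. In (ii), treat the must transitions and the remaining may transitions as having different actions. So primality is in $\Pi^0_1$, and it suffices to give embeddings.

In all cases of (i) we choose a finite-state process $N$ and a formula $\theta$. The process $p^*$ is obtained by adding the transitions of $N$ to every state of $p$. The process $x^\circ$ keeps only the states that satisfy $\theta$ and the $a$- and $b$-transitions between them. The formula $\psi^*$ is the conjunction of $\theta$ with the result of replacing each $\ex{c}\xi$ in $\psi$ by $\ex{c}(\theta\wedge\xi)$. Then (E1) holds.

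\smallskip\noindent\emph{Complete simulation.}
Take $N=d.\nil$ and $\theta=\ex{d}\mathbf 0$. Then $p^*\models\theta$ and $(p^*)^\circ=p$. The pairs $(p^*,x)$ with $x\models\theta$ and $p\lesssim x^\circ$, together with all pairs of deadlocked processes, form a complete simulation.

\smallskip\noindent\emph{Nested simulation.}
Let $n=k+1\ge2$. Suppose for now that we have finite-state processes $N,N^+$ and a formula $\theta$ such that:
\begin{itemize}
\item $N^+$ is the unique $a$-successor and the unique $b$-successor of $N$;
\item $N\lesssim_kN^+$ and $N^+\not\lesssim_kN$;
\item $x\models\theta$ iff $N\lesssim_nx$.
\end{itemize}
We show by induction on $j\le k$ that $p^*\lesssim_jN$ and $N\lesssim_{j+1}p^*$ for all $p$. The second statement follows from the first, as $p^*$ has all the transitions of $N$. The first is trivial for $j=0$.

For $j\ge1$, consider the pairs $(p^*,y)$ with $N\lesssim_jy$. They satisfy $y\lesssim_{j-1}N\lesssim_{j-1}p^*$. The transitions that $p^*$ inherits from $N$ are matched by $y$ up to $\lesssim_j$. Any other transition is $p^*\step{c}q^*$ with $c\in\{a,b\}$. Here $y$ has a $c$-successor $y'$ with $N^+\lesssim_jy'$, and hence $N\lesssim_jy'$. So these pairs, together with $\lesssim_j$, form a simulation contained in the inverse of $\lesssim_{j-1}$. Taking $y=N$ completes the induction.

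It follows that $p^*\models\theta$. Also $N^+\not\models\theta$, since $N\lesssim_nN^+$ would give $N^+\lesssim_kN$. Hence $(p^*)^\circ=p$. For (E3), the pairs $(p^*,x)$ with $x\models\theta$ and $p\lesssim x^\circ$ satisfy $x\lesssim_kN\lesssim_kp^*$. Together with $\lesssim_n$ they form a simulation, because $N\lesssim_nx$ takes care of the inherited transitions.

It remains to find $N$, $N^+$ and $\theta$. For $n=2$, take
\[
N^+=\Omega,\qquad N=a.\Omega+b.\Omega,\qquad\theta=[d]\false\wedge\ex{a}\omega\wedge\ex{b}\omega,
\]
where $\omega=\nu X.\bigwedge_c\ex{c}X$. Every model $y$ of $\omega$ has $\Omega\lesssim_2y$, and every model $x$ of $\theta$ has $x\lesssim N$. So the three requirements hold. As $\theta\in\muL{RS}$, this embedding serves every logic that contains $\muL{RS}$ and is preserved by $\lesssim_2$. That covers \emph{ready simulation} and \emph{trace simulation} as well.

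For $n\ge3$, we use the following observation, which is immediate by induction on $j\ge2$. If each transition of $x$ is matched by $y$ up to $\lesssim_j$, and each transition of $y$ is matched by $x$ up to $\lesssim_{j-1}$, then $x\lesssim_jy$. Take the standard processes
\[
r_1=\nil,\qquad r'_1=d.\nil,\qquad r_{j+1}=d.r'_j,\qquad r'_{j+1}=d.r_j+d.r'_j.
\]
By induction, $r_j\lesssim_jr'_j$ and $r'_j\not\lesssim_jr_j$. Therefore
\[
N^+=a.N^++b.N^++d.r'_k\qquad\text{and}\qquad N=a.N^++b.N^++d.r_k
\]
meet the first two requirements. For finite-state $q$, let $U_0(q)=L_0(q)=\true$ and, for $j\ge1$, take the greatest solutions of
\[
U_j(q)=L_{j-1}(q)\wedge\bigwedge_{q\step{c}q'}\ex{c}U_j(q'),\qquad
L_j(q)=U_{j-1}(q)\wedge\bigwedge_c[c]\bigvee_{q\step{c}q'}L_j(q').
\]
These formulae define $\{x\mid q\lesssim_jx\}$ and $\{x\mid x\lesssim_jq\}$. Both $U_j(q)$ and $\neg L_j(q)$ are expressible in $\mu\Lset_j$. So we can take $\theta=U_n(N)$.

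\smallskip\noindent\emph{Modal refinement.}
Here $x\lesssim'y$ means that $y$ refines $x$. Take $\theta=\true$ and $\psi^*=\psi$, and let $x^\circ$ consist of the must transitions of $x$. In $p^*$, the transitions of $p$ are must transitions. In addition, every state has a may transition for each action to a new state, which has a may self-loop for each action and no must transitions. Every system refines the new state, which gives (E3). Conditions (E1) and (E2) are immediate.

\smallskip\noindent\emph{Existential CTL.}
Let $\lambda_a,\lambda_b,\lambda_0$ be conjunctions of literals that describe three different valuations of the two propositions. For $c\in\{a,b\}$ put $\theta_c=\lambda_c\wedge\mathsf{EX}\,\mathsf{EG}\,\lambda_0$, and let $\theta=\theta_a$. In $x^\circ$ there is a transition $u\step{c}v$ iff $v$ is a successor of $u$ satisfying $\theta_c$.

The structure $p^*$ has a state $(c,q)$ with valuation $\lambda_c$ for each action $c$ and each state $q$ of $p$, and its root is $(a,p)$. It has an edge from $(c,q)$ to $(c',q')$ whenever $q\step{c'}q'$. Every state also has an edge to a sink with valuation $\lambda_0$ and a self-loop. Let $\psi^*=\theta\wedge\psi'$, where the translation $'$ commutes with the Boolean operations and
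\begin{align*}
(\ex{c}\psi)'&=\mathsf{EX}(\theta_c\wedge\psi'),\\
(\G\psi)'&=\psi'\wedge\mathsf{EX}\,\mathsf{EG}(\theta_a\wedge\psi'),\\
(\psi\U\xi)'&=\xi'\vee\bigl(\psi'\wedge\mathsf{EX}\,\mathsf E[(\theta_a\wedge\psi')\U(\theta_a\wedge\xi')]\bigr).
\end{align*}
Then (E1) and (E2) hold. For (E3), relate $(c,q)$ to the models $u$ of $\theta_c$ with $q\lesssim u^\circ$, and relate the sink to the models of $\mathsf{EG}\,\lambda_0$.
\end{proof}

The proof of Corollary~\ref{cor:norep}(i) applies to each of these logics. Part (iii) also has the following consequence for compositional verification.

\begin{corollary}
It is undecidable whether a formula of universal CTL is equivalent to the conjunction of two strictly weaker formulae of universal CTL.
\end{corollary}
\begin{proof}
An existential formula $\phi$ fails to be prime iff it is equivalent to the disjunction of two strictly stronger ones, namely $\phi\wedge\psi_1$ and $\phi\wedge\psi_2$. Now take negations.
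\end{proof}

\subsection{The linear time spectrum}

The reduction in Section~\ref{sec:undec} depends on a choice between transitions with the same action. For the following semantics, which are based on finite linear observations, primality remains decidable.

\begin{proposition}\label{prop:linear}
Let $X$ be the trace, complete trace, failure, ready or ready trace semantics. Let $\muL{X}$ consist of all $\mu$-calculus formulae preserved by $X$ over finite-state processes. There is an algorithm that, given $\phi\in\muL{X}$, decides whether $\phi$ is prime in $\muL{X}$.
\end{proposition}
\begin{proof}
Write $I(p)$ for the set of initial actions of $p$. Each of these preorders is inclusion between sets $O(p)$ of words over a finite alphabet $\Sigma$. A path $p=p_0\step{c_1}\cdots\step{c_n}p_n$ contributes the words
\[
s(I(p_0),c_1)\cdots s(I(p_{n-1}),c_n)\,e\qquad\text{with }e\in\nm{out}(I(p_n)).
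\]
Here $s(I,c)$ is the letter $(I,c)$ for ready traces and $c$ otherwise. The set $\nm{out}(I)$ is $\{\varepsilon\}$ for traces, with a deadlock mark added for complete traces when $I=\emptyset$. It is $\{Y\subseteq\Act\mid Y\cap I=\emptyset\}$ for failures, and $\{I\}$ in the other two cases. For regular $K\subseteq\Sigma^*$, the condition $O(p)\subseteq K$ is expressed by a formula $\omega_K$ with greatest fixed points, and $\neg\omega_K\in\muL{X}$.

For arbitrary $K$, let $\nm{Sat}(K)$ state that some model $p$ of $\phi$ has $O(p)\subseteq K$. By~\cite{JW95}, $\phi$ is effectively equivalent to a parity automaton whose transitions are families $(Q_c)_{c\in\Act}$ of sets of states. Such a transition requires each $c$-successor to be accepted from some state of $Q_c$, and each state of $Q_c$ to accept some $c$-successor.

Consider the parity game on pairs $(q,w)$ of a state and a word. The first player chooses a transition from $q$ such that $w\,\nm{out}(I)\subseteq K$, where $I=\{c\mid Q_c\ne\emptyset\}$. The second chooses $c$ and $q'\in Q_c$, and play continues from $(q',w\,s(I,c))$. The first player wins from the initial state and the empty word iff $\nm{Sat}(K)$: a winning strategy unfolds into a suitable model, and an accepted model yields a strategy. This is the acceptance game of an alternating parity automaton on the tree $\Sigma^*$ labelled by $K$. Hence $\nm{Sat}(K)$ is effectively definable in monadic second-order logic over that tree.

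We claim that $\phi$ is not prime iff
\[
\exists K_1\exists K_2\,\bigl(\nm{Sat}(K_1)\wedge\nm{Sat}(K_2)\wedge\neg\nm{Sat}(K_1\cap K_2)\bigr).
\]
If the sentence holds, it has regular witnesses~\cite{Rab72}, and $\phi$ entails $\neg\omega_{K_1}\vee\neg\omega_{K_2}$ but neither disjunct. Conversely, let $\phi\models\psi_1\vee\psi_2$ with $\psi_i\in\muL{X}$, let $p_i$ be a finite-state model of $\phi\wedge\neg\psi_i$, and put $K_i=O(p_i)$. If $\nm{Sat}(K_1\cap K_2)$ held, then $\phi\wedge\omega_{K_1\cap K_2}$ would have a finite-state model. That model would be below $p_1$ and $p_2$, and so satisfy neither $\psi_i$, which is impossible. The sentence is decidable by Rabin's theorem~\cite{Rab69}.
\end{proof}

\section{Conclusions and future directions}

Without fixed points, primality gives both a description of the characteristic formulae and a way of recognizing them. With least and greatest fixed points, the two notions are far apart. For simulation, characteristic formulae can be recognized at the cost of model checking, while the prime formulae are not even recursively enumerable. Primality is undecidable for every semantics in the branching time spectrum other than bisimilarity, and also for modal refinement, the setting in which characterization by primality was first proved.

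Several questions remain. We have proved Theorem~\ref{thm:skeleton} for simulation only, and it would be useful to have skeletons for nested simulation and modal refinement. Proposition~\ref{prop:linear} does not cover failure traces or the semantics based on futures. Finally, the formula $\Phi_\M$ makes essential use of $\U$, and we do not know whether primality is decidable for the fragment of $\E$ whose only temporal operators are $\mathsf F$ and $\mathsf G$.

\begin{thebibliography}{99}\small
\bibitem{AACI25a} L. Aceto, A. Achilleos, A. Chalki, A. Ing\'olfsd\'ottir, The complexity of deciding characteristic formulae in van Glabbeek's branching-time spectrum, in: CSL 2025, LIPIcs 326, article 26.
\bibitem{AACI25b} L. Aceto, A. Achilleos, A. Chalki, A. Ing\'olfsd\'ottir, The complexity of deciding characteristic formulae modulo nested simulation (extended abstract), in: GandALF 2025, arXiv:2509.14089.
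\bibitem{AACI25c} L. Aceto, A. Achilleos, A. Chalki, A. Ing\'olfsd\'ottir, Deciding characteristic formulae: A journey in the branching-time spectrum, arXiv:2505.22277.
\bibitem{AAFI20} L. Aceto, A. Achilleos, A. Francalanza, A. Ing\'olfsd\'ottir, The complexity of identifying characteristic formulae, J. Log. Algebr. Methods Program. 112 (2020) 100529.
\bibitem{ADFI19} L. Aceto, D. Della Monica, I. F\'abregas, A. Ing\'olfsd\'ottir, When are prime formulae characteristic?, Theoret. Comput. Sci. 777 (2019) 3--31, arXiv:2402.00970.
\bibitem{AILS12} L. Aceto, A. Ing\'olfsd\'ottir, P.B. Levy, J. Sack, Characteristic formulae for fixed-point semantics: A general framework, Math. Struct. Comput. Sci. 22 (2012) 125--173.
\bibitem{BCY26} J. van Benthem, B. ten Cate, X. Yang, When do modal definability and preservation theorems transfer to the finite?, arXiv:2603.12171.
\bibitem{BL92} G. Boudol, K.G. Larsen, Graphical versus logical specifications, Theoret. Comput. Sci. 106 (1992) 3--20.
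\bibitem{CJKLS17} C.S. Calude, S. Jain, B. Khoussainov, W. Li, F. Stephan, Deciding parity games in quasipolynomial time, in: STOC 2017.
\bibitem{EL86} E.A. Emerson, C.-L. Lei, Efficient model checking in fragments of the propositional mu-calculus, in: LICS 1986.
\bibitem{FV18} G. Fontaine, Y. Venema, Some model theory for the modal $\mu$-calculus: Syntactic characterisations of semantic properties, Log. Methods Comput. Sci. 14(1) (2018).
\bibitem{vG01} R.J. van Glabbeek, The linear time--branching time spectrum I, in: Handbook of Process Algebra, Elsevier, 2001, pp. 3--99.
\bibitem{GS86} S. Graf, J. Sifakis, A modal characterization of observational congruence on finite terms of CCS, Inform. Control 68 (1986) 125--145.
\bibitem{GV92} J.F. Groote, F. Vaandrager, Structured operational semantics and bisimulation as a congruence, Inform. Comput. 100 (1992) 202--260.
\bibitem{GL94} O. Grumberg, D.E. Long, Model checking and modular verification, ACM Trans. Program. Lang. Syst. 16 (1994) 843--871.
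\bibitem{JW95} D. Janin, I. Walukiewicz, Automata for the modal $\mu$-calculus and related results, in: MFCS 1995.
\bibitem{Koz83} D. Kozen, Results on the propositional $\mu$-calculus, Theoret. Comput. Sci. 27 (1983) 333--354.
\bibitem{LGSBB95} C. Loiseaux, S. Graf, J. Sifakis, A. Bouajjani, S. Bensalem, Property preserving abstractions for the verification of concurrent systems, Form. Methods Syst. Des. 6 (1995) 11--44.
\bibitem{LPW10} C. Lutz, R. Piro, F. Wolter, Enriching $\mathcal{EL}$-concepts with greatest fixpoints, in: ECAI 2010.
\bibitem{LSW12} C. Lutz, \.I. Seylan, F. Wolter, An automata-theoretic approach to uniform interpolation and approximation in the description logic $\mathcal{EL}$, in: KR 2012.
\bibitem{PR79} G.L. Peterson, J.H. Reif, Multiple-person alternation, in: FOCS 1979.
\bibitem{PR90} A. Pnueli, R. Rosner, Distributed reactive systems are hard to synthesize, in: FOCS 1990.
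\bibitem{Rab69} M.O. Rabin, Decidability of second-order theories and automata on infinite trees, Trans. Amer. Math. Soc. 141 (1969) 1--35.
\bibitem{Rab72} M.O. Rabin, Automata on Infinite Objects and Church's Problem, Amer. Math. Soc., 1972.
\bibitem{SI94} B. Steffen, A. Ing\'olfsd\'ottir, Characteristic formulae for processes with divergence, Inform. Comput. 110 (1994) 149--163.
\bibitem{SE89} R.S. Streett, E.A. Emerson, An automata theoretic decision procedure for the propositional mu-calculus, Inform. Comput. 81 (1989) 249--264.
\end{thebibliography}

\end{document}
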